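# Unfolding Crossed Orthostacks without Refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an orthostack can be unfolded without overlap, cutting only along its unrefined vertex grid, whenever the outlines of consecutive slabs cross. The slabs may be arbitrary simple orthogonal polygons of arbitrary heights, and the surface may have any genus. We also give an unrefined grid unfolding for every Manhattan Tower with a monotone base.

## 1 Introduction

The coordinate planes through the vertices of an orthogonal polyhedron divide its surface into rectangles. A *grid unfolding* cuts along sides of these rectangles and lays the surface flat in one piece without overlap. It is not known whether every orthogonal polyhedron has one.

Most progress has come from *refining* the grid with extra planes. Exponential refinement suffices for genus zero [DFO07], and linear refinement suffices for genus zero [CY15] and up to genus two [DDFO17]. Constant refinement suffices for orthostacks [BDD+98], Manhattan Towers [DFO08] and polycube trees [DF18].

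Without refinement, the problem is open already for *orthostacks*, which are piles of extruded simple polygons. Biedl et al. conjectured that these need no extra planes. Demaine, Iacono and Langerman proved a relaxation in which faces may be joined at single vertices [DIL04]. The conjecture itself has been proved under restrictions on shape:

- rectangular faces [CST12];
- rectangular slabs [P24];
- terrains over a rectangle [O'R07];
- polycubes with orthogonally convex layers [DM24].

The last of these, due to Damian and Meijer, is the closest earlier work. It extends to boxes whose height is at most their width and depth. Its authors name the removal of convexity and of the height bound as the next steps.

Our main result (Theorem 5) assumes nothing about the shape or height of a slab, or about the genus. It asks only that the outlines of consecutive slabs cross. For slabs in general position, this just means that no slab's outline encloses that of a neighbor (Corollary 6). We also remove the refinement from [DFO08] for towers with a monotone base (Theorem 7).

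These results fall short of the full conjecture. Theorem 5 does not treat nested slabs, or outlines that meet without crossing, so it does not contain the classes listed above.

Cutting the surface into bands and hanging beams from them goes back to [BDD+98]. Traveling out along one strand and back along another is used in [DFO08, DFO07]. In those algorithms all bands are laid out parallel. Here they are alternately horizontal and vertical, and the beams are chosen so that each piece of a band stays in its own diagonal strip of the plane.

## 2 Definitions

Let $S_1,\dots,S_n$ be simple orthogonal polygons in the $xy$-plane, and let $z_0<\dots<z_n$. The union
$$\mathcal P=\bigcup_{i=1}^n S_i\times[z_{i-1},z_i]$$
is an *orthostack* if its boundary is a connected 2-manifold. We allow any genus. Merging equal neighbors, we assume $S_i\ne S_{i+1}$.

A vertical grid rectangle on the surface is a *wall*, and a horizontal one is a *cell*. The walls of slab $i$ form a cycle, its *band* $B_i$. The band has two *rims*, which are the copies of $\partial S_i$ at heights $z_{i-1}$ and $z_i$.

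*Level* $i$ consists of the cells at height $z_i$. They tile the symmetric difference of $S_i$ and $S_{i+1}$, where $S_0=S_{n+1}=\emptyset$. Every grid edge on the surface belongs to exactly two grid rectangles. Across an edge of a cell of level $i$ there is either another cell of that level or a wall of $B_i$ or $B_{i+1}$.

A *crossing* of $S_i$ and $S_{i+1}$ is a point that lies in the relative interior of an edge of each polygon, the two edges being perpendicular. We call $\mathcal P$ *crossed* if $S_i$ and $S_{i+1}$ have at least two crossings for every $1\le i<n$. Away from these two points the outlines may interact in any way, and may share segments.

As in [DFO08], pieces of an unfolding may touch along their boundaries. *Overlap* means a common interior point. A grid unfolding of a polycube is an edge unfolding, since it cuts only along cube edges.

## 3 The Band Cycle

Let $\mathcal P$ be crossed. We choose one grid point $g_i$ on each level, called its *gate*:

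- $g_0$ is a convex corner of $S_1$;
- for $1\le i<n$, $g_i$ is a crossing of $S_i$ and $S_{i+1}$;
- $g_n$ is a convex corner of $S_n$.

Each level offers at least two candidates. We can therefore choose the gates in order so that $g_i\ne g_{i-1}$ as points of the $xy$-plane.

Cut $B_i$ along the vertical grid edges at $g_{i-1}$ and $g_i$. This divides it into two nonempty *arcs*.

Next we single out some *key cells*. At $g_0$ and at $g_n$, the key cell is the corner cell. Its two edges at the gate are shared with the two arcs of the adjacent band, one with each.

At a crossing $g_i$, the two outlines divide a small neighborhood into four quadrants. One quadrant lies in both polygons, and the opposite one lies in neither. Each of the other two lies in exactly one polygon, and so contains a cell of level $i$ with a corner at $g_i$. These two cells are the key cells of level $i$. Each shares one of its edges at $g_i$ with an arc of $B_i$, and the other with an arc of $B_{i+1}$. Because they lie in opposite quadrants, they use different arcs of $B_i$ and different arcs of $B_{i+1}$.

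**Lemma 1.** *The arcs and key cells form a single cycle*
$$A_1,K_1,A_2,K_2,\dots,A_{2n},K_{2n}.$$
*The two key cells next to an arc are attached at its opposite ends and on its opposite rims.*

*Proof.* Start from the key cell at $g_0$ and follow either arc of $B_1$ to $g_1$. Pass through the key cell found there to an arc of $B_2$, and continue upward. At $g_n$ the corner cell leads to the other arc of $B_n$. On the way down, every band offers its unused arc, and every crossing offers its unused key cell. The walk ends at the key cell at $g_0$, which we name $K_{2n}$.

An arc of $B_i$ has one key cell at $g_{i-1}$ on the lower rim, and one at $g_i$ on the upper rim. ∎

Flattened, $A_k$ is a rectangle. Let $\ell_k$ be its length along the rims and $h_k$ the height of its slab. Its *entry* is the gate at which it meets $K_{k-1}$, where $K_0=K_{2n}$. Its *exit* is the gate at which it meets $K_k$. By Lemma 1, the entry and exit are diagonally opposite corners of the rectangle. We call the rims containing them the *entry rim* and the *exit rim*.

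## 4 Crossed Orthostacks

We first lay out the cycle, and then attach the remaining cells to it.

### 4.1 The Staircase

Use coordinates $(u,v)$ in the unfolding plane. Put $O_0=(0,0)$ and
$$
O_k=O_{k-1}+
\begin{cases}
(\ell_k,h_k), & k \text{ odd},\\
(h_k,\ell_k), & k \text{ even}.
\end{cases}
$$
Place $A_k$ on the axis-parallel rectangle with opposite corners $O_{k-1}$ and $O_k$. Its entry goes to $O_{k-1}$ and its exit to $O_k$.

- For odd $k$, the entry rim is the bottom side and the exit rim is the top side. Place $K_k$ in the upper left quadrant at $O_k$.
- For even $k$, the entry rim is the left side and the exit rim is the right side. Place $K_k$ in the lower right quadrant at $O_k$.

In both cases the gate corner of $K_k$ goes to $O_k$, and the edge it shares with $A_k$ lies along $A_k$.

**Lemma 2.** *This placement is an unfolding of the path $A_1,K_1,\dots,A_{2n},K_{2n}$.*

*Proof.* Suppose $k$ is odd. The edge shared by $K_k$ and $A_k$ is the last grid edge of the exit rim of $A_k$. In the plane it extends left from $O_k$, with $A_k$ below it and $K_k$ above it.

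The other edge of $K_k$ at the gate is perpendicular to this one, so it extends upward from $O_k$. On the surface it is the first grid edge of the entry rim of $A_{k+1}$. That rim also extends upward from $O_k$. The cell $K_k$ lies to its left, and $A_{k+1}$ lies to its right.

Thus consecutive pieces agree along their common edge and lie on opposite sides of it. For even $k$, exchange $u$ and $v$. The edge between $K_{2n}$ and $A_1$ is cut. ∎

### 4.2 Attaching Top and Bottom Faces

On level $i$, let $\lambda_i$ be the line through $g_i$ parallel to the $x$-axis. It is a grid line, so each cell of the level lies on one side of it.

From every non-key cell, travel parallel to the $y$-axis *away from $\lambda_i$* until a wall is reached. Assign the cell to the rim edge at which the trip ends. The cells assigned to one rim edge form its *beam*.

**Lemma 3.** *Every beam is a straight row of cells that starts at its rim edge and is perpendicular to it. No beam is assigned to a rim edge shared with a key cell. If a wall $w$ of $A_k$ carries a beam, the length of the beam is at most*

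- *the distance along $A_k$ from the entry to $w$, if the beam is on the entry rim;*
- *the distance along $A_k$ from $w$ to the exit, if the beam is on the exit rim.*

*Here distances are measured to the nearer end of $w$.*

*Proof.* Key cells have an edge on $\lambda_i$, so a trip moving away from $\lambda_i$ never enters one. Every cell passed on a trip is therefore a non-key cell, and is assigned to the same rim edge. This proves the first two claims.

Suppose the beam belongs to level $i$. The wall $w$ is perpendicular to the $y$-axis, and the beam lies between $w$ and $\lambda_i$. So its length is at most $|y(w)-y(g_i)|$. The gate $g_i$ is the entry or the exit of $A_k$, according to which rim lies on level $i$. Any path along the rim from $g_i$ to $w$ has length at least $|y(w)-y(g_i)|$. ∎

Attach each beam to its rim edge in the staircase. Let $\widehat A_k$ denote $A_k$ together with all its beams. Write $\sigma=u+v$, and let $\sigma_k$ be the value of $\sigma$ at $O_k$.

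**Lemma 4.** *The piece $\widehat A_k$ does not overlap itself, and it lies in the strip $\sigma_{k-1}\le\sigma\le\sigma_k$.*

*Proof.* By symmetry assume that $k$ is odd, and write $O_{k-1}=(p,q)$. Then $A_k=[p,p+\ell_k]\times[q,q+h_k]$, which lies in the strip. Each beam is directly above or directly below its own wall, so there is no overlap.

Consider a wall that occupies $p+s\le u\le p+s'$. By Lemma 3, a beam below it has $q-s\le v\le q$. Hence on this beam
$$\sigma_{k-1}=p+q\le\sigma\le p+s'+q\le\sigma_k .$$
A beam above it has $q+h_k\le v\le q+h_k+\ell_k-s'$. Hence on this beam
$$\sigma_{k-1}\le\sigma\le p+q+h_k+\ell_k=\sigma_k . \qquad ∎$$

### 4.3 Unfolding Algorithm for Crossed Orthostacks

> **Algorithm STAIRCASE($\mathcal P$)**
>
> 1. Choose the gates $g_0,\dots,g_n$ and cut each band into two arcs (§3).
> 2. Join the arcs and key cells into a cycle, and cut it between $K_{2n}$ and $A_1$.
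> 3. Lay out the arcs alternately horizontally and vertically (§4.1).
> 4. On each level, send the other cells away from the line through the gate, and attach the resulting beams (§4.2).

The running time is linear in the number of grid rectangles on the surface.

**Theorem 5.** *Every crossed orthostack, of any genus, has a grid unfolding without refinement.*

*Proof.* Every wall belongs to one arc. Every cell is a key cell or belongs to one beam. By Lemmas 2 and 3, the algorithm joins all of these along full grid edges into one connected piece. It remains to exclude overlap.

By Lemma 4, the pieces $\widehat A_k$ lie in strips with disjoint interiors, and none overlaps itself. So we need only check the key cells.

The cell $K_k$ is attached to the last wall of $A_k$, on a rim edge that carries no beam. It extends perpendicularly from that edge, so it does not overlap $\widehat A_k$. For the same reason it does not overlap $\widehat A_{k+1}$.

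Consecutive key cells $K_k$ and $K_{k+1}$ do not overlap, because they lie beyond opposite rims of $A_{k+1}$.

Finally, for $k<2n$, the sides of $K_k$ have lengths at most $\ell_k$ and $\ell_{k+1}$. So on $K_k$ we have
$$\sigma_{k-1}\le\sigma_k-\ell_k\le\sigma\le\sigma_k+\ell_{k+1}\le\sigma_{k+1}.$$
For $K_{2n}$ the lower bound still holds, and no upper bound is needed. These ranges separate $K_k$ from every $\widehat A_j$ with $j\notin\{k,k+1\}$. They also separate it from every $K_j$ with $|j-k|\ge2$. ∎

Say that the slabs are in *general position* if no edge of $S_i$ is collinear with an edge of $S_{i+1}$. For any given polygons, this holds for almost all choices of horizontal translations.

**Corollary 6.** *Let $\mathcal P$ be an orthostack with slabs in general position. If neither of $S_i$, $S_{i+1}$ contains the other, for every $i$, then $\mathcal P$ has a grid unfolding. In particular, this holds if all the $S_i$ have equal area.*

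*Proof.* Consecutive polygons overlap, because the surface is connected. Since neither contains the other, their boundaries meet. In general position no corner of one lies on the boundary of the other, so every common boundary point is a crossing. Two closed plane curves cross an even number of times, so there are at least two crossings. Apply Theorem 5.

Distinct polygons of equal area cannot contain one another, which gives the last claim. ∎

The corollary applies to spirals, combs and mazes of any complexity. Two combs laid across one another already give surfaces of arbitrarily large genus.

## 5 Manhattan Towers with a Monotone Base

A *Manhattan Tower* [DFO08] is an orthogonal polyhedron that stands on a simple polygon in the plane $z=0$, and whose horizontal cross-sections are nested as $z$ increases. We call the base *monotone* if every line parallel to the $x$-axis meets it in at most one segment.

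The construction below again cuts each band into two arcs. It uses the idea of bridging consecutive strips by the tallest wall between them, which is due to O'Rourke [O'R07], who treated rectangular bases.

Slice the tower by the planes $y=y_0,\dots,y=y_m$ through its vertices. Slice $i$ has cross-section
$$H_i=\{(x,z): a_i\le x\le b_i,\ 0\le z\le f_i(x)\},$$
where $f_i$ is a positive step function. Consecutive intervals $[a_i,b_i]$ overlap in positive length.

Cut the band around slice $i$ into two arcs:

- $U_i$ is the left side followed by the entire top profile;
- $V_i$ is the right side followed by the bottom.

For $0<i<m$, the surface in the plane $y=y_i$ consists of three parts, any of which may be empty:

- a *left cap*, lying between $x=a_i$ and $x=a_{i+1}$;
- a *right cap*, lying between $x=b_i$ and $x=b_{i+1}$;
- one vertical *beam* over each grid interval of $[a_i,b_i]\cap[a_{i+1},b_{i+1}]$, joining a top face of $U_i$ to a top face of $U_{i+1}$.

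A beam may have length zero. Each cap is connected, since the heights are positive. Along its lowest row, a nonempty left cap joins the left sides of the two slices, and a nonempty right cap joins their right sides.

**Theorem 7.** *Every Manhattan Tower with a monotone base has a grid unfolding without refinement.*

*Proof.* We lay out $U_1,\dots,U_m,V_m,\dots,V_1$ as vertical strips from left to right. All other faces, except the front one, will go in the gaps between consecutive strips.

*The gap between $U_i$ and $U_{i+1}$.* Let $U$ be the arc whose slice extends farther to the left, breaking a tie arbitrarily, and let $U'$ be the other arc. Attach the left cap in one piece to the left side of $U$. Attach every beam to its top face on $U$.

The cap then projects from $U$ by $|a_i-a_{i+1}|$, and each beam projects by its own length. Distinct beams occupy distinct intervals along $U$.

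If the cap has maximum height $t$, it lies alongside the first $t$ units of $U$. The arc $U$ climbs to height $t$ before it reaches any top face that carries a beam. So the cap does not overlap a beam.

Choose a piece that projects farthest, and attach $U'$ to its far end. For a beam, use the corresponding top face of $U'$. For the cap, use the lowest face of the left side of $U'$. If all projections are zero, join two adjacent top faces directly. In every case $U'$ is parallel to $U$, and all the pieces fit between the two strips.

*The remaining gaps.* Join $U_m$ to $V_m$ through the back face $H_m$, using the two ends of its lowest row. That face lies in a gap of width $b_m-a_m$.

Join $V_{i+1}$ to $V_i$ through the right cap in the same way. The cap lies in a gap of width $|b_i-b_{i+1}|$. If it is empty, join the lowest faces of the two right sides directly.

Finally, attach the front face $H_1$ to the left side of $U_1$. It lies to the left of all the strips.

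Every grid rectangle has now been placed. The strips and gaps have disjoint interiors, and there is no overlap within a gap. ∎

## 6 Conclusion

The shapes of the slabs, their heights and the genus are no obstacle to grid-unfolding an orthostack, provided consecutive outlines cross. Any counterexample in general position must therefore have a slab whose outline encloses that of a neighbor.

A crossing supplies two key cells at one point, so both strands can turn there and no wall is left between them. When consecutive slabs are nested, or their outlines only run along one another, we do not know a replacement for this step. The conjecture for all orthostacks remains open, as does the case of Manhattan Towers with an arbitrary base.
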